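\documentclass[10pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[text={6.3in,8.5in},centering,letterpaper]{geometry}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\calr{\mathcal{R}}
\def\cala{\mathcal{A}}
\def\calc{\mathcal{C}}
\def\cs{\mathbin{\#}}
\def\U{\Upsilon}
\def\Spinc{Spin$^c$}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Knots with no rational ball surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Does every knot $K\subset S^3$ have a nontrivial Dehn surgery that bounds a smooth rational homology ball? We show that the answer is no. Every topological concordance class contains a hyperbolic knot whose surgeries of nonzero rational slope all have infinite order in the rational homology cobordism group, even modulo the double branched covers of alternating links. The obstructions are inequalities between Heegaard Floer invariants of $K$ in which the slope does not appear.
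\end{abstract}

\maketitle

\section{Introduction}

The right-handed trefoil $T_{2,3}$ can be unknotted by a full twist of linking number $2$, and also by one of linking number $3$. Each twist produces a rational homology ball~\cite[Section 2]{AL}; their boundaries are $S^3_4(T_{2,3})$ and $S^3_9(T_{2,3})$. Other surgeries on the trefoil bound for other reasons: the slope $25/4$ gives the lens space $L(25,16)$, which is on Lisca's list~\cite{Lis}, and the slope $-1$ gives the Brieskorn sphere $\Sigma(2,3,7)$, which bounds by~\cite{FS}. Write $\calr(K)$ for the set of nonzero $r\in\Q$ such that $S^3_r(K)$ bounds a smooth rational homology ball. Then $\{-1,\,4,\,25/4,\,9\}\subset\calr(T_{2,3})$. For the unknot $U$, the set $\calr(U)$ is infinite and is determined in~\cite{Lis}.

We address the question of whether $\calr(K)$ can be empty. The systematic study of these sets began with Aceto and Golla~\cite{AG}, who showed that $\calr(K)$ contains at most two positive integers, and only finitely many slopes of any one denominator. The positive integer slopes for positive torus knots are classified in~\cite{AGLL}, Lokteva~\cite{Lok} constructed many families of nonintegral slopes, and cobordisms to sums of lens spaces are studied in~\cite{ACP}. Since the denominator is unrestricted, the constraints of~\cite{AG} leave infinitely many slopes to be examined. To our knowledge, no knot with $\calr(K)=\emptyset$ was known.

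We construct such knots and prove more about them. Let $\Theta^3_\Q$ be the smooth rational homology cobordism group. Let $\cala\subset\Theta^3_\Q$ consist of the classes of double branched covers of nonsplit alternating links. This is a subgroup, and it contains all lens spaces. We show that every topological concordance class contains a hyperbolic knot $K$ for which $S^3_r(K)$ has infinite order in $\Theta^3_\Q/\cala$ for every $r\neq0$.

Our starting point is the method of Allen and Livingston~\cite{AL}. A twist of linking number $l$ yields a rational ball bounded by a surgery of slope $\pm l^2$. The correction terms then vanish on a coset of \Spinc--structures, and this fixes the invariants $V_j(K)$ along an arithmetic progression. (See~\cite[Theorem 8.1]{AL}; the statement is also in~\cite{AG,Sato} and goes back to~\cite{BL}.) We run that argument for an arbitrary slope. The values it fixes now depend on correction terms of an unknown lens space, and we remove that dependence using Donaldson's theorem. Combining correction terms with Donaldson's theorem is an idea we take from Greene--Jabuka~\cite{GJ} and from the changemaker method of Greene~\cite{Gr}, which was extended to nonintegral slopes by Gibbons~\cite{Gib} and McCoy~\cite{Mc}.

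\smallskip
\noindent{\bf Outline}
\begin{itemize}
\item Section~\ref{sec:geom} labels the \Spinc--structures on a surgery and builds a closed definite four-manifold from a rational homology cobordism. Section~\ref{sec:link} uses the linking form to show that the labels of the structures extending over the cobordism form arithmetic progressions.

\item Section~\ref{sec:hf} collects the Heegaard Floer theory that we need.

\item Section~\ref{sec:obs} extends~\cite[Theorem 8.1]{AL} to nonintegral slopes. It also shows that if some positive surgery on $K$ lies in $\cala$, then
\[\nu^+(K)\le 4V_0(K)+14\sqrt{V_0(K)}.\]
The coefficient $4$ is optimal.

\item Section~\ref{sec:ups} treats connected sums of surgeries. An averaging argument, together with the additivity of the Upsilon invariant, gives an inequality that is independent of the number of summands.

\item Section~\ref{sec:cables} contains the main results, Theorem~\ref{thm:main} and Corollary~\ref{cor:main}. The examples are sums of cables of a Whitehead double.

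\item Section~\ref{sec:questions} lists some questions, and the appendix proves a lemma about linear lattices.
\end{itemize}

Manifolds are smooth and oriented unless we say otherwise. We write $-K$ for the concordance inverse of $K$, and $L(p,q)$ for $S^3_{p/q}(U)$.

\section{Geometric results related to rational ball surgeries}\label{sec:geom}

\subsection{Traces and labels}
Let $r=p/q>0$ be in lowest terms. Expand it as
\[r=a_1-\cfrac{1}{a_2-\cfrac{1}{\ddots-\cfrac{1}{a_n}}}\ ,\qquad a_1=\lceil r\rceil,\quad a_2,\dots,a_n\ge2.\]
The \emph{trace} $X_r(K)$ is built from $B^4$ by adding a two-handle along $K$ with framing $a_1$, and two-handles with framings $a_2,\dots,a_n$ along a chain of unknots that starts with a meridian of $K$. It is simply connected and has boundary $S^3_r(K)$. Its second homology has a basis $v_1,\dots,v_n$ with $v_s^2=a_s$ and $v_s\cdot v_{s+1}=-1$, all other products being zero. This lattice is positive definite of determinant $p$, and it does not depend on $K$.

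If $n>1$, put $q'=a_1q-p$. Then $v_2,\dots,v_n$ span the lattice of the slope $q/q'$; we mark objects attached to that lattice with a prime. Define $w=v_1$ if $n=1$, and $w=qv_1+w'$ if $n>1$. By induction, $w$ is primitive and
\[w\cdot v_1=p,\qquad w\cdot v_s=0\ \ (s\ge2),\qquad w^2=pq.\]

We identify \Spinc--structures on $X_r(K)$ with characteristic covectors $\gamma$. Such a covector satisfies $\gamma(w)\equiv pq\equiv p+q-1 \pmod 2$.

\begin{definition}
The \emph{label} of $\gamma$ is the residue $i\in\Z_p$ given by $\gamma(w)=p+q-1-2i$.
\end{definition}

Two covectors have the same restriction to the boundary exactly when they have the same label. This gives an affine identification of Spin$^c(S^3_r(K))$ with $\Z_p$. We always represent labels by integers $0\le i<p$, and we set
\[j(i)=\min\left\{\Big\lfloor \frac iq\Big\rfloor,\ \Big\lfloor \frac{p+q-1-i}{q}\Big\rfloor\right\}.\]
Since $2j(i)<r+1$, we have $2j(i)\le\lceil r\rceil$.

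\subsection{A closed definite four-manifold}\label{sec:setting}
We work in the following setting through the end of Section~\ref{sec:ups}. Let $r_m=p_m/q_m$, for $1\le m\le k$, be positive slopes, with repetitions allowed and $k\ge1$. Put $Y_m=S^3_{r_m}(K)$. Assume that $Y_1\cs\cdots\cs Y_k$ is rational homology cobordant to $\partial W$, where $W$ is negative definite and $b_1(W)=0$. Choose a rational ball $B$ with
\[\partial B=Y_1\cs\cdots\cs Y_k\cs-\partial W,\]
and form the closed manifold
\[M=\big(X_{r_1}(K)\natural\cdots\natural X_{r_k}(K)\natural-W\big)\cup-B.\]
Let $N=b_2(M)$. Call a vector in $\Z^N$ \emph{odd} if all of its coordinates are odd.

\begin{theorem}\label{thm:closed}
In this setting $b_1(M)=0$, and the following hold.
\begin{enumerate}
\item The lattice $H_2(M)/\mathrm{torsion}$ is the standard lattice $\Z^N$. The first Chern classes of \Spinc--structures on $M$ are the odd vectors.
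\item The classes $v_1$ of the $k$ traces give orthogonal vectors $\sigma_m\in\Z^N$ with $|\sigma_m|^2=\lceil r_m\rceil$.
\item Let $I\subset\{1,\dots,k\}$ be nonempty, let $\epsilon_m=\pm1$, and put $\sigma=\sum_{m\in I}\epsilon_m\sigma_m$. Then $M$ contains the trace of $|\sigma|^2$--surgery on a connected sum of $|I|$ copies of $K$, some possibly reversed, and this trace represents $\sigma$.
\end{enumerate}
\end{theorem}

\begin{proof}
The pieces meet along rational homology spheres, so $b_1(M)=0$ and $M$ is positive definite. Statement (1) follows from Donaldson's theorem~\cite{Don}, and (2) is immediate. For (3), take the handles attached along the copies of $K$ indexed by $I$, and slide one of them over all the others with the given signs.
\end{proof}

\section{Rational ball surgeries: linking form constraints}\label{sec:link}

Let $\calc$ be the set of \Spinc--structures on $\partial B$ that extend over $B$. We write its elements as $(i_1,\dots,i_k,\mathfrak t)$, where $i_m$ is a label on $Y_m$ and $\mathfrak t$ is a structure on $-\partial W$.

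\begin{theorem}\label{thm:link}
For each $m$ there is a positive integer $h_m$, with $h_m^2$ dividing $p_m$, such that:
\begin{enumerate}
\item The labels $i_m$ that occur in elements of $\calc$ form one residue class $P_m$ modulo $h_m$. They all occur equally often.
\item Adding $p_m/h_m$ to $i_m$, with the other entries fixed, carries $\calc$ to itself.
\end{enumerate}
\end{theorem}

\begin{proof}
The set $\calc$ is a coset of the image $G$ of $H^2(B)\to H^2(\partial B)$. By duality, $G$ is its own orthogonal complement for the linking form~\cite{CG}. The group $H=H^2(Y_m)\cong\Z_{p_m}$ is an orthogonal summand of $H^2(\partial B)$. Let $G_m$ be the projection of $G$ to $H$, and let $h_m$ be its index. This gives (1).

An element of $H$ lies in $G=G^\perp$ exactly when it is orthogonal to $G_m$. Hence $G\cap H$ is the subgroup of $H$ of order $h_m$, which gives (2). Finally, $G\cap H\subset G_m$, so $h_m$ divides $p_m/h_m$.
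\end{proof}

\section{Summary of Heegaard Floer theory}\label{sec:hf}

\subsection{The invariants $V_j(K)$ and $\nu^+(K)$}
The $V_j(K)$, for $j\ge0$, are nonnegative integer concordance invariants, and $\nu^+(K)$ is the least $j$ with $V_j(K)=0$. We use the following properties.
\begin{itemize}
\item $V_j-1\le V_{j+1}\le V_j$ and $\tau\le\nu^+\le g_4$~\cite{NW,HW}. In particular, $V_0\le\nu^+$.
\item $V_{j+j'}(K\cs J)\le V_j(K)+V_{j'}(J)$~\cite{BCG}. Hence $V_0$ and $\nu^+$ are subadditive.
\item If one twist of linking number $0$ unknots $K$, then $\nu^+(K)=0$ or $\nu^+(-K)=0$~\cite{Sato}.
\end{itemize}

\subsection{The Upsilon invariant}
The function $\U_K(t)$ of~\cite{OSS} is additive under connected sum, satisfies $\U_{-K}=-\U_K$, and does not depend on the orientation of $K$. For a nontrivial knot, $\U_K(t)=-\tau(K)t$ when $0\le t\le1/g(K)$~\cite{OSS,Liv}. By~\cite[Proposition 7.3]{AL},
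\begin{equation}\label{eq:ups}
\U_K(t)\ge-jt-2V_j(K)\qquad(j\ge0,\ 0\le t\le2).
\end{equation}

\begin{definition}
Let $\theta(K)=\sup_{0<t\le1}\big(-\U_K(t)/t\big)$.
\end{definition}

Taking $j=\nu^+(K)$ in~\eqref{eq:ups} shows that $\theta\le\nu^+$. If $J$ is a sum of $u$ copies of $K$, with any orientations, then
\begin{equation}\label{eq:stable}
\nu^+(J)\ge\theta(J)=u\,\theta(K).
\end{equation}

\subsection{Correction terms}
The invariant $d(Y,\mathfrak s)$ of~\cite{OS1} is additive and changes sign with the orientation of $Y$. It vanishes if $\mathfrak s$ extends over a rational ball. If $Z$ is a positive definite cobordism between rational homology spheres, from $Y$ to $Y'$, with $b_1(Z)=0$, then every \Spinc--structure $\mathfrak s$ on $Z$ satisfies~\cite[Section 9]{OS1}
\begin{equation}\label{eq:def}
4d(Y',\mathfrak s)-4d(Y,\mathfrak s)\le c_1(\mathfrak s)^2-b_2(Z).
\end{equation}

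We use two consequences of the surgery formula of Ni and Wu~\cite[Proposition 1.6]{NW}. Suppose that $f$ is a positive integer, that $0\le j\le f/2$, and that $\gamma$ is a covector on $X_f(K)$ with $|\gamma(v_1)|=f-2j$. Then
\begin{equation}\label{eq:int}
4d(S^3_f(K),\gamma)=\frac{(f-2j)^2}{f}-1-8V_j(K).
\end{equation}
For any $p/q>0$, summing the formula over all \Spinc--structures gives
\begin{equation}\label{eq:sum}
\sum_{\mathfrak s}d(S^3_{p/q}(K),\mathfrak s)=\sum_{\mathfrak s}d(L(p,q),\mathfrak s)-2\sum_{i=0}^{p-1}V_{j(i)}(K).
\end{equation}
Also, for $p/q>1$, the minimum of $\gamma^2-n$ over the covectors with label $i$ equals $4d(L(p,q),i)$~\cite[Corollary 1.5]{OS2}.

\begin{definition}
A negative definite four-manifold $W$, with $b_1(W)=0$ and boundary a rational homology sphere, is \emph{sharp} if every \Spinc--structure $\mathfrak t$ on $\partial W$ has an extension $\mathfrak s$ with $c_1(\mathfrak s)^2+b_2(W)=4d(\partial W,\mathfrak t)$.
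\end{definition}

The four-ball is sharp. The double branched cover of a nonsplit alternating link bounds a sharp manifold~\cite[Theorem 3.4]{OS3}. Thus every class in $\cala$ is represented by the boundary of a sharp manifold.

The next result expresses the Ni--Wu formula in terms of covectors on the trace. Closely related statements appear in~\cite{Gib,Mc}. We prove the form that we need, using only~\eqref{eq:int} and~\eqref{eq:sum}, so that no comparison of labeling conventions is required.

\begin{theorem}\label{thm:covector}
Let $r=p/q>1$ and $0\le i<p$. There is a covector $\gamma$ on $X_r(K)$ with label $i$ such that
\[|\gamma(v_1)|=\lceil r\rceil-2j(i)\qquad\text{and}\qquad \gamma^2-n=4d(S^3_r(K),i)+8V_{j(i)}(K).\]
Moreover, there is a number $e_i$ with $|e_i|\le (q-1)/4$ such that
\begin{equation}\label{eq:parabola}
d(S^3_r(K),i)=\frac{(p+q-1-2i)^2}{4pq}-\frac14+e_i-2V_{j(i)}(K).
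\end{equation}
\end{theorem}

\begin{proof}
Let $\gamma_0,\dots,\gamma_{p+q-1}$ be the covectors of Lemma~\ref{lem:short}. If $j(i)=\lfloor i/q\rfloor$, take $\gamma=\gamma_i$. Otherwise take $\gamma=-\gamma_{p+q-1-i}$. In both cases $\gamma(w)=p+q-1-2i$ and $|\gamma(v_1)|=a_1-2j(i)$. Also $\gamma$ is shortest among the covectors with label $i$, so $\gamma^2-n=4d(L(p,q),i)$.

The complement of $X_{a_1}(K)$ in $X_r(K)$ is a positive definite cobordism from $S^3_{a_1}(K)$ to $S^3_r(K)$. It has $b_2=n-1$, and $\gamma$ has square $\gamma^2-\gamma(v_1)^2/a_1$ on it. By~\eqref{eq:def} and~\eqref{eq:int},
\[4d(S^3_r(K),i)\le\gamma^2-n-8V_{j(i)}(K)=4d(L(p,q),i)-8V_{j(i)}(K).\]
By~\eqref{eq:sum}, the two sides have the same sum over $i$. So equality holds for each $i$.

If $n=1$, then~\eqref{eq:parabola} holds with $e_i=0$. If $n>1$, let $\gamma'$ be the restriction of $\gamma$ to the span of $v_2,\dots,v_n$. Then $\gamma^2=\gamma(w)^2/pq+(\gamma')^2$, so~\eqref{eq:parabola} holds with $4e_i=(\gamma')^2-(n-1)$. Since $\gamma'$ is also shortest, $e_i$ is a correction term of $L(q,q')$. The lattice of a lens space of order $q$ has rank at most $q-1$, so all of its correction terms are at least $-(q-1)/4$. Applying this to $L(q,q')$ and to $-L(q,q')$ gives the bound on $|e_i|$.
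\end{proof}

\section{Rational ball surgeries: Heegaard Floer obstructions}\label{sec:obs}

We return to the setting of Section~\ref{sec:setting}, and from now on we assume that $W$ is sharp. For $\sigma\in\Z^N$, let $\|\sigma\|_1$ be the sum of the absolute values of its coordinates. The first two parts of the next lemma are standard; compare~\cite{Gr}.

\begin{lemma}\label{lem:trace}
Suppose that $M$ contains a trace $X_f(J)$, with $f$ a positive integer, and that it represents $\sigma\in\Z^N$. Let $c$ be an odd vector, and write $c\cdot\sigma=f-2j$.
\begin{enumerate}
\item If $0\le j\le f/2$, then $8V_j(J)\le|c|^2-N$.
\item $2\nu^+(J)\le f-\|\sigma\|_1$.
\item $2\nu^+(J)-4j\le|c|^2-N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Remove the trace and a ball from $M$. What is left is a positive definite cobordism from $S^3_f(J)$ to $S^3$ with $b_2=N-1$. On it, $c$ has square $|c|^2-(f-2j)^2/f$. Thus (1) follows from~\eqref{eq:def} and~\eqref{eq:int}.

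For (2), apply (1) to a vector in $\{\pm1\}^N$ whose product with $\sigma$ is $\|\sigma\|_1$.

For (3), note that $(x-s)^2\ge1-|s|$ for every odd integer $x$ and every integer $s$. Summing over coordinates gives $|c-\sigma|^2\ge N-\|\sigma\|_1$. Since $|\sigma|^2=f$, this says
\[|c|^2-N\ge 2c\cdot\sigma-f-\|\sigma\|_1=(f-\|\sigma\|_1)-4j.\]
Now use (2).
\end{proof}

\begin{corollary}\label{cor:large}
Each slope satisfies $r_m>2\nu^+(K)$.
\end{corollary}

\begin{proof}
Since $\|\sigma_m\|_1\ge1$, Lemma~\ref{lem:trace}(2) gives $\lceil r_m\rceil\ge2\nu^+(K)+1$.
\end{proof}

The vanishing of the correction terms on $\calc$ supplies odd vectors whose length we know exactly.

\begin{theorem}\label{thm:glue}
Suppose that every $r_m>1$. Let $(i_1,\dots,i_k,\mathfrak t)\in\calc$, and put $j_m=j(i_m)$, computed for the slope $r_m$. Then there is an odd vector $c$ with
\[|c\cdot\sigma_m|=\lceil r_m\rceil-2j_m\quad\text{for all $m$},\qquad\text{and}\qquad |c|^2-N=8\sum_{m=1}^kV_{j_m}(K).\]
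\end{theorem}

\begin{proof}
Extend $i_m$ over $X_{r_m}(K)$ using the covector of Theorem~\ref{thm:covector}. Since $W$ is sharp, we can extend $\mathfrak t$ over $-W$ so that $c_1^2-b_2(W)=4d(-\partial W,\mathfrak t)$. Extend the structure on $\partial B$ over $B$. These extensions glue to a \Spinc--structure on $M$; let $c$ be its first Chern class. Squares and second Betti numbers add over the pieces, so
\[|c|^2-N=4d\big(\partial B,(i_1,\dots,i_k,\mathfrak t)\big)+8\sum_mV_{j_m}(K).\]
The correction term on the right is zero.
\end{proof}

For a single surgery, this determines the $V_j(K)$ along a progression in terms of one integer vector.

\begin{corollary}\label{cor:values}
Suppose that $r=p/q>1$ and that $S^3_r(K)$ is rational homology cobordant to the boundary of a sharp manifold. Then there are a vector $\sigma\in\Z^N$ with $|\sigma|^2=\lceil r\rceil$, an integer $h$ with $h^2\mid p$, and a residue class $P$ of labels modulo $h$, such that
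\[8V_j(K)=\min\big\{|c|^2-N\ :\ c\text{ odd},\ c\cdot\sigma=\lceil r\rceil-2j\big\}\]
whenever $j=j(i)$ for some $i\in P$. If $q^2\ge p$, the formula holds for all $0\le j\le(r-1)/2$.
\end{corollary}

\begin{proof}
Take $k=1$. Lemma~\ref{lem:trace}(1) gives one inequality. By Theorems~\ref{thm:link} and~\ref{thm:glue}, equality is attained when $i\in P$, after replacing $c$ with $-c$ if needed. If $q^2\ge p$, then $h\le q$, so $P$ meets each block $jq\le i<(j+1)q$ of labels. For $j\le(r-1)/2$ we have $j(i)=j$ on that block.
\end{proof}

\begin{example}
Suppose that $S^3_{l^2}(K)$ bounds a rational ball, with $l\ge2$. Take $W=B^4$. Then $N=1$, $\sigma=\pm l$ and $h=l$. Corollary~\ref{cor:values} says that $V_{l(l-c)/2}(K)=(c^2-1)/8$ for odd $c$ with $1\le c\le l$. These are the values in~\cite[Theorem 8.1]{AL}.
\end{example}

As $i$ runs through the progression $P_m$, the index $j(i)$ moves in steps of about $h_m/q_m$. The next lemma bounds this step independently of the slope.

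\begin{lemma}\label{lem:step}
If $V_0(K)\ge1$, then $h_m/q_m\le7\sqrt{V_0(K)}$ for every $m$.
\end{lemma}

\begin{proof}
We drop the subscript $m$. By Corollary~\ref{cor:large}, $p>q$. If $h\le7$ there is nothing to prove, so assume $h\ge8$.

By Theorem~\ref{thm:link}, $P$ contains a full residue class modulo $p/h$. The correction term of $Y_m$ is constant on this class, because that of $\partial B$ vanishes on $\calc$. Let $i$ be the least label in the class, and let $i'$ be the greatest one that does not exceed $(p+q-1)/2$. Then
\[p+q-1-2i\ge p-\frac{2p}h\qquad\text{and}\qquad0\le p+q-1-2i'\le\frac{2p}h.\]
So the quadratic terms of~\eqref{eq:parabola} at $i$ and $i'$ differ by at least
\[\frac r4\left(\Big(1-\frac2h\Big)^2-\frac4{h^2}\right)=\frac r4\Big(1-\frac4h\Big)\ge\frac r8.\]
The remaining terms differ by at most $q/2+2V_0(K)$. Hence $r\le4q+16V_0(K)$. Since $h^2\le p$, we conclude that
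\[\Big(\frac hq\Big)^2\le\frac rq\le4+16V_0(K)\le20V_0(K).\qedhere\]
\end{proof}

\begin{theorem}\label{thm:one}
If some positive surgery on $K$ is rational homology cobordant to the boundary of a sharp manifold, then
\[\nu^+(K)\le4V_0(K)+14\sqrt{V_0(K)}.\]
\end{theorem}

\begin{proof}
If $V_0(K)=0$, then $\nu^+(K)=0$. Otherwise the slope exceeds $1$, by Corollary~\ref{cor:large}. Take $k=1$, and let $i$ be the least label in $P_1$. Then $j=j(i)$ is less than $h_1/q_1$, which is at most $7\sqrt{V_0(K)}$. Apply Lemma~\ref{lem:trace}(3) to the vector of Theorem~\ref{thm:glue}, with its sign chosen so that $c\cdot\sigma_1\ge0$. This gives
\[2\nu^+(K)-4j\le8V_j(K)\le8V_0(K).\qedhere\]
\end{proof}

\begin{example}
One twist of linking number $l$ unknots $T_{l,l+1}$, so $l^2\in\calr(T_{l,l+1})$. For odd $l$ we have $V_0=(l^2-1)/8$ and $\nu^+=l(l-1)/2$. The ratio $\nu^+/V_0$ tends to $4$, so the coefficient $4$ in Theorem~\ref{thm:one} cannot be lowered.
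\end{example}

\section{Obstructions related to the Upsilon invariant}\label{sec:ups}

When $k>1$, there need not be an element of $\calc$ for which all the $j_m$ are small. We therefore average over $\calc$. We also replace $\nu^+$ by $\theta$, which by~\eqref{eq:stable} controls sums of copies of $K$. Write $x_+=\max\{x,0\}$.

\begin{theorem}\label{thm:many}
If some connected sum of positive surgeries on $K$ is rational homology cobordant to the boundary of a sharp manifold, then
\[\theta(K)\le30\sqrt{V_0(K)\,\nu^+(K)}.\]
\end{theorem}

\begin{proof}
Abbreviate $\theta=\theta(K)$, $\nu=\nu^+(K)$ and $V_j=V_j(K)$. If $V_0=0$, then $\theta\le\nu=0$. So assume $V_0\ge1$. By Corollary~\ref{cor:large}, all of the slopes exceed $2\nu\ge2$.

\smallskip
\noindent{\bf Step 1: One element of $\calc$.} Fix an element of $\calc$, and let $j_m$ and $c$ be as in Theorem~\ref{thm:glue}. We claim that
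\begin{equation}\label{eq:each}
\sum_{m=1}^k(\theta-2j_m)_+\le4\sum_{m=1}^kV_{j_m}.
\end{equation}
Let $I=\{m: 2j_m<\theta\}$; we may assume that it is nonempty. Choose signs $\epsilon_m$ with $c\cdot\epsilon_m\sigma_m=\lceil r_m\rceil-2j_m$, and put $\sigma=\sum_{m\in I}\epsilon_m\sigma_m$. Then
\[c\cdot\sigma=|\sigma|^2-2\sum_{m\in I}j_m.\]
By Theorem~\ref{thm:closed}(3), $\sigma$ is represented by the trace of a sum $J$ of $|I|$ copies of $K$. By~\eqref{eq:stable} and Lemma~\ref{lem:trace}(3),
\[2|I|\theta-4\sum_{m\in I}j_m\le 2\nu^+(J)-4\sum_{m\in I}j_m\le|c|^2-N=8\sum_{m=1}^kV_{j_m}.\]
This is~\eqref{eq:each}.

\smallskip
\noindent{\bf Step 2: Averaging.} Average~\eqref{eq:each} over $\calc$. By Theorem~\ref{thm:link}, each $i_m$ is uniformly distributed on $P_m$. So there is an $m$ for which
\begin{equation}\label{eq:avg}
\sum_{i\in P_m}(\theta-2j(i))_+\le4\sum_{i\in P_m}V_{j(i)}.
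\end{equation}
Fix this $m$, drop the subscript, and put $\delta=h/q$. By Lemma~\ref{lem:step}, $\delta\le7\sqrt{V_0}$. If $\theta\le2\delta$ the theorem follows, so assume $\theta>2\delta$.

\smallskip
\noindent{\bf Step 3: The two sums.} A term on the right of~\eqref{eq:avg} vanishes unless $i<\nu q$ or $p+q-1-i<\nu q$. Each of these conditions confines $i$ to $\nu q$ consecutive integers, and so holds for at most $\nu/\delta+1$ elements of $P$. Thus the right side is at most $8V_0(\nu/\delta+1)$.

For the left side, list the elements of $P$ in increasing order. The $u$-th one is less than $uh$, so it has $j(i)<u\delta$. Here $u$ runs from $1$ to $p/h=r/\delta$. Since $r>2\nu\ge\theta$, this range includes every $u\ge1$ with $2u\delta<\theta$. Hence the left side is at least
\[\sum_{u\ge1}(\theta-2u\delta)_+\ge\int_1^\infty(\theta-2x\delta)_+\,dx=\frac{(\theta-2\delta)^2}{4\delta}.\]
It follows that $(\theta-2\delta)^2\le32V_0(\nu+\delta)$. Because $1\le V_0\le\nu$, we have $\delta\le7\nu$ and $\delta\le7\sqrt{V_0\nu}$. Therefore
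\[\theta\le14\sqrt{V_0\nu}+\sqrt{256\,V_0\nu}=30\sqrt{V_0\nu}.\qedhere\]
\end{proof}

\section{Obstructions for cables and their sums}\label{sec:cables}

To violate Theorems~\ref{thm:one} and~\ref{thm:many} we need knots for which $V_0$ is small and $\theta$ is large. Cabling produces them. Let $D$ be the untwisted positive Whitehead double of $T_{2,3}$, and let $C_n$ be the $(n,1)$--cable of $D$, for $n\ge2$.

\begin{lemma}\label{lem:cable}
The knot $C_n$ is topologically slice, and it satisfies:
\begin{enumerate}
\item $\tau(C_n)=\nu^+(C_n)=g(C_n)=n$ and $V_0(C_n)=1$;
\item $\nu^+(-C_n)=V_0(-C_n)=0$;
\item $\U_{C_n}(t)=-nt$ for $0\le t\le1/n$, and $\U_{C_n}(t)\ge-2$ for all $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Alexander polynomial of $C_n$ is trivial, so $C_n$ is topologically slice~\cite{FQ}.

We have $\tau(D)=g(D)=1$~\cite{Hed}, and hence $V_0(D)=1$. When $\tau(K)=g(K)>0$, the $(n,1)$--cable of $K$ has $\tau=n\tau(K)$~\cite{Hom}. Since $g(C_n)=n$, this gives the first part of (1). For $V_0$, use the splitting $S^3_n(C_n)\cong S^3_{1/n}(D)\cs L(n,1)$ of~\cite{Gor}. Applying~\eqref{eq:sum} to both surgeries gives
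\[\sum_{i=0}^{n-1}V_{\min\{i,n-i\}}(C_n)=nV_0(D)=n.\]
Each term is positive because $\nu^+(C_n)=n$. So each term equals $1$.

A crossing change in the clasp unknots $D$, and it is a twist of linking number $0$. The same twist turns $C_n$ into the $(n,1)$--cable of the unknot, which is trivial. So one of $\nu^+(\pm C_n)$ vanishes, and (2) follows from (1).

The first part of (3) follows from $\tau=g=n$. The second is~\eqref{eq:ups} with $j=0$.
\end{proof}

\begin{example}
For $n\ge19$, Theorem~\ref{thm:one} shows that $\calr(C_n)$ contains no positive slope. It says nothing about negative slopes, since $\nu^+(-C_n)=0$.
\end{example}

To handle both signs, we combine cables at two different scales. Let
\[K_n=C_n\cs C_n\cs C_n\cs-C_{4n}.\]

\begin{theorem}\label{thm:main}
The knots $K_n$ are topologically slice and have the following properties.
\begin{enumerate}
\item If $n\ge37$, then $S^3_r(K_n)\notin\cala$ for every $r\neq0$. In particular, $\calr(K_n)=\emptyset$.
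\item If $n>8100$, then no connected sum of surgeries on $K_n$ whose slopes all have the same sign lies in $\cala$. In particular, $S^3_r(K_n)$ has infinite order in $\Theta^3_\Q/\cala$ for every $r\ne0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:cable} and subadditivity,
\[V_0(K_n)\le3,\qquad\nu^+(K_n)\le3n,\qquad V_0(-K_n)\le1,\qquad\nu^+(-K_n)\le4n.\]
By Lemma~\ref{lem:cable}(3),
\[\U_{K_n}\Big(\frac1n\Big)\le-3+2=-1\qquad\text{and}\qquad\U_{-K_n}\Big(\frac1{4n}\Big)=\frac34-1=-\frac14.\]
Hence $\nu^+(\pm K_n)\ge\theta(\pm K_n)\ge n$.

Since $12+14\sqrt3<37$, both $K_n$ and $-K_n$ violate the inequality of Theorem~\ref{thm:one} when $n\ge37$. Since $30\sqrt{9n}<n$ for $n>8100$, both violate the inequality of Theorem~\ref{thm:many} in that range. This settles positive slopes. For negative slopes, use $S^3_{-r}(K_n)=-S^3_r(-K_n)$ and the fact that $\cala$ is a group.
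\end{proof}

\begin{corollary}\label{cor:main}
Every knot is topologically concordant to a hyperbolic knot $K$ such that $S^3_r(K)$ has infinite order in $\Theta^3_\Q/\cala$ for every $r\neq0$.
\end{corollary}

\begin{proof}
Let $J$ be a knot of four-genus $g$, and put $J_n=J\cs K_n$. This knot is topologically concordant to $J$. By~\eqref{eq:ups}, $|\U_J(t)|\le gt$. With the estimates in the proof of Theorem~\ref{thm:main}, this gives
\[V_0(\pm J_n)\le g+3,\qquad\nu^+(\pm J_n)\le g+4n,\qquad\theta(\pm J_n)\ge n-g.\]
For large $n$, both $J_n$ and $-J_n$ violate the inequality of Theorem~\ref{thm:many}. By a theorem of Myers~\cite{My}, $J_n$ is smoothly concordant to a hyperbolic knot $K$. Corresponding surgeries on concordant knots are homology cobordant, so $K$ has the required property.
\end{proof}

\section{Comments and Questions}\label{sec:questions}

\begin{enumerate}
\item Theorem~\ref{thm:main} is a smooth phenomenon. Since $K_n$ is topologically slice, $S^3_{p/q}(K_n)$ is topologically homology cobordant to $L(p,q)$. So infinitely many surgeries on $K_n$ bound topological rational balls.

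\item Our inequalities do not distinguish rational balls from other fillings coming from $\cala$. They therefore hold for any knot with a positive lens space surgery, and they do not decide whether $\calr(T_{a,b})$ can be empty for a torus knot. For that problem one would want to combine Corollary~\ref{cor:values} with the equality $N=n$, which holds when the surgery itself bounds.

\item We have not optimized the constants $14$ and $30$, and the knots $K_n$ are large. What is the least crossing number of a knot with $\calr(K)=\emptyset$?

\item The proof of Theorem~\ref{thm:many} needs all of the traces to be definite of the same sign. Is there a knot whose surgeries of nonzero slope are linearly independent in $\Theta^3_\Q/\cala$?
\end{enumerate}

\appendix

\section{Shortest covectors on a linear lattice}

We use the notation of Section~\ref{sec:geom}, with $p/q>1$. Thus every $a_s$ is at least $2$. Call a characteristic covector \emph{shortest} if it has the least square among those with its label.

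\begin{lemma}\label{lem:short}
For each $0\le i<p+q$ there is a shortest characteristic covector $\gamma_i$ with
\[\gamma_i(v_1)=a_1-2\lfloor i/q\rfloor\qquad\text{and}\qquad\gamma_i(w)=p+q-1-2i.\]
If $n>1$, its restriction to the span of $v_2,\dots,v_n$ is also shortest.
\end{lemma}

\begin{proof}
We define $\gamma_i$ by induction on $n$. Its value on $v_1$ is prescribed. If $n>1$, let $\bar\imath$ be the remainder of $i$ modulo $q$, and put $i'=q'+\bar\imath$, so that $q'\le i'<q+q'$. Let $\gamma_i$ restrict to $\gamma'_{i'}$ on the span of $v_2,\dots,v_n$. Then
\[\gamma_i(w)=q\big(a_1-2\lfloor i/q\rfloor\big)+(q+q'-1-2i')=p+q-1-2i.\]
The same formula is clear when $n=1$. It remains to show that $\gamma_i$ is shortest. Write $\gamma_i(v_s)=a_s-2b_s$.

\smallskip
\noindent{\bf Step 1: Bounds on partial sums.} We claim that for $s\le t$,
\begin{equation}\label{eq:partial}
\sum_{u=s}^tb_u\ge t-s\qquad\text{and}\qquad\sum_{u=s}^t(a_u-b_u)\ge t-s.
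\end{equation}
The first inequality holds because $b_1\ge0$, while $i'\ge q'$ forces $b_2\ge1$, and likewise $b_u\ge1$ for all $u\ge2$.

For the second, by induction we may take $s=1$. We prove it together with the following refinement: \emph{if $i<p$, then the sum is at least $t$.} The range $i<p+q$ gives $b_1\le a_1$, and the range $i<p$ gives $b_1\le a_1-1$. This settles the case $t=1$.

Now let $t>1$. We have $p+q=a_1q+(q-q')$ and $p=(a_1-1)q+(q-q')$. So in either range, if $b_1$ equals the bound just given, then $\bar\imath<q-q'$; that is, $i'<q$. In that case the refinement for the shorter lattice shows that the terms with $2\le u\le t$ sum to at least $t-1$. If $b_1$ is smaller than the bound, those terms sum to at least $t-2$, and $a_1-b_1$ is larger by at least one. Both statements follow.

\smallskip
\noindent{\bf Step 2: Minimality.} Call $y=v_s+\cdots+v_t$ an \emph{interval}. Its square is $\sum_{u=s}^ta_u-2(t-s)$, so~\eqref{eq:partial} says that $|\gamma_i(y)|\le y^2$.

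Let $z=\sum z_uv_u$ be any lattice vector, and put $z_0=z_{n+1}=0$. The connected components of the sets $\{u: z_u\ge x\}$ and $\{u: z_u\le-x\}$, for $x=1,2,\dots$, express $z$ as a signed sum of intervals $y_\alpha$. We have
\[\sum_\alpha y_\alpha^2=\sum_{u=0}^n|z_u-z_{u+1}|+\sum_{u=1}^n(a_u-2)|z_u|\le\sum_{u=0}^n(z_u-z_{u+1})^2+\sum_{u=1}^n(a_u-2)z_u^2=z^2.\]
Hence $\gamma_i(z)\le z^2$. Every covector with the same label as $\gamma_i$ has the form $\gamma_i-2z$, and its square is $\gamma_i^2-4\gamma_i(z)+4z^2\ge\gamma_i^2$.
\end{proof}

\end{document}
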